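\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{weightedprop}{Proposition~\ref{prop:weighted}}
\newtheorem*{tightprop}{Proposition~\ref{prop:tight}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bit}{\{0,1\}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\E}{\mathop{\mathrm{E}}}
\newcommand{\Var}{\mathop{\mathrm{Var}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{A Short Proof of the Characterization of\\ Constant-Sample Testable Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
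\maketitle

\begin{abstract}
Blais and Yoshida proved that a property of Boolean-valued functions can be tested from a constant number of random samples exactly when it is, up to a small error, invariant under permutations within the parts of a partition of constant size. We give a short, self-contained proof of their theorem that uses no regularity lemma. The harder direction comes down to one application of the Cauchy--Schwarz inequality to a sum of orthogonal vectors, and it yields $2^{O(2^s)}$ parts from a tester with $s$ samples.

We also show that:
\begin{itemize}
\item The same argument characterizes constant-sample testability under any fixed distribution on the domain.
\item A doubly exponential number of parts is sometimes necessary.
\end{itemize}
\end{abstract}

\section{Introduction}

What can an algorithm find out about a function by looking at its values on a few random points? It can certainly split the domain into a few parts and estimate how often the function equals $1$ on each. Blais and Yoshida~\cite{BY19} showed that, for the purposes of property testing, it can do nothing more. Their proof, and a later one of Dwork and Tankala~\cite{DT25}, rely on regularity lemmas. The purpose of this paper is to give a direct proof.

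We work in the \emph{sample-based} model of Goldreich, Goldwasser, and Ron~\cite{GGR98}. Let $\calX$ be a finite set. The distance between $f,g : \calX \to \bit$ is $\dist(f,g) := \Pr_x[f(x) \neq g(x)]$, where $x$ is uniform in $\calX$. A \emph{property} is a set $\calP \subseteq \bit^\calX$, and $\calP_\epsilon$ consists of the functions at distance at most $\epsilon$ from some member of $\calP$. An \emph{$s$-sample $\epsilon$-tester} for $\calP$ receives $s \ge 1$ independent uniform points of $\calX$, labeled by an unknown function $f$. It must accept with probability at least $2/3$ if $f \in \calP$, and with probability at most $1/3$ if $f \notin \calP_\epsilon$.

As usual, we have in mind a family of domains with one property on each, and a \emph{constant} is a quantity that does not depend on the domain. We call $\calP$ \emph{constant-sample testable} if for each $\epsilon > 0$ it has an $\epsilon$-tester with a constant number of samples.

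\subsection{Main result}

For a permutation $\pi$ of $\calX$, write $\pi f$ for the function $x \mapsto f(\pi x)$.

\begin{definition}[\cite{BY19}]
A property $\calP \subseteq \bit^\calX$ is \emph{$k$-part symmetric} if $\calX$ can be split into $k$ (possibly empty) parts $X_1,\ldots,X_k$ so that $\pi f \in \calP$ whenever $f \in \calP$ and the permutation $\pi$ maps each part to itself.
\end{definition}

Our main contribution is a new proof of the following theorem.

\begin{theorem}[Blais and Yoshida~\cite{BY19}]\label{thm:main}
A property $\calP \subseteq \bit^\calX$ is constant-sample testable if and only if for every $\epsilon > 0$ there are a constant $k = k_\calP(\epsilon)$, independent of $\calX$, and a $k$-part symmetric property $\calP'$ with $\calP \subseteq \calP' \subseteq \calP_\epsilon$.
\end{theorem}

The proof gives explicit bounds. An $s$-sample $\epsilon$-tester yields such a property $\calP'$ with $k = 2^{36 \cdot 2^s}$. Conversely, such a property $\calP'$ yields a $2\epsilon$-tester with $\lceil 12k/\epsilon^2 \rceil$ samples. Thus we recover the known bounds $2^{2^{O(s)}}$ and $(k/\epsilon)^{O(1)}$~\cite{BY19,DT25}.

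\subsection{Applications}

We add two complements to the theorem. Neither is needed for its proof.

Blais and Yoshida suggested that their characterization should extend to non-uniform distributions. Suppose that each domain $\calX$ comes with a known distribution $\mu$, used both to draw samples and to measure distance. For generic $\mu$, the single number $\mu(f^{-1}(1))$ already determines $f$, so a useful statement has to involve approximate densities. Our argument gives one with little change.

\begin{proposition}\label{prop:weighted}
A property $\calP$ is constant-sample testable under $\mu$ if and only if for every $\epsilon>0$ there are constants $k$ and $\delta>0$ and a partition $X_1,\ldots,X_k$ of $\calX$ such that all $f \in \calP$ and $g \notin \calP_\epsilon$ satisfy
\[
\sum_{i=1}^k \bigl| \mu(f^{-1}(1) \cap X_i) - \mu(g^{-1}(1) \cap X_i) \bigr| > \delta .
\]
\end{proposition}

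One may also ask whether a more elaborate proof could give far fewer parts. The \emph{dictator} functions $x \mapsto x_i$ show that the bound $2^{2^{O(s)}}$ is optimal up to the constant in the top exponent.

\begin{proposition}\label{prop:tight}
The set $\calP$ of the $n$ dictators on $\bit^n$ has a $\frac14$-tester with $\lceil 4\ln(3n) \rceil$ samples. For large $n$, every $k$-part symmetric $\calP'$ with $\calP \subseteq \calP' \subseteq \calP_{1/4}$ has $k > 2^{n/6}$.
\end{proposition}

\subsection{Related work}

\paragraph{Earlier proofs.}
To show that testability implies symmetry, Blais and Yoshida~\cite{BY19} encode the tester as a weighted hypergraph on $\calX \times \bit$. They prove a hypergraph variant of the Frieze--Kannan weak regularity lemma~\cite{FK96} by an entropy increment argument, which rests on an information inequality of Tao and Ahlswede. They then use the regular partition to approximate the acceptance probability of every function. We keep their idea of studying the tester's table of acceptance probabilities, but need none of the later steps. In the other direction we use essentially their tester, with a standard variance calculation for its analysis.

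The closest work to ours is that of Dwork and Tankala~\cite{DT25}. They prove a computational version of Theorem~\ref{thm:main} using \emph{supersimulators}, which strengthen the regularity lemma of Trevisan, Tulsiani, and Vadhan~\cite{TTV09}. Their version bounds the circuit complexity of the partition, which we do not attempt. They also show~\cite[Theorem~1.5]{DT25} that any $s$-sample tester can be replaced by one that counts the ``good'' and ``bad'' functions consistent with its sample, from a fixed list of $2^{O(s)}$ functions. That result also implies the harder direction of Theorem~\ref{thm:main}, and it anticipates our use of consistency indicators and of $2^{O(s)}$ reference functions. The new step here is to choose the reference functions in pairs that give exactly orthogonal vectors. With this choice, the tester never has to be approximated or replaced.

\paragraph{Orthogonality arguments.}
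A vector of bounded length cannot correlate well with many orthogonal vectors of bounded length. This is the principle behind the statistical query lower bounds of Blum et al.~\cite{BFJ+94}. Our Cauchy--Schwarz calculation, including its nearly orthogonal form in Section~\ref{sec:weighted}, is familiar from that area~\cite{Szo09,FGR+17}. A related Hilbert space argument underlies weak regularity, as Lov\'asz and Szegedy showed~\cite{LS07}. We do not use any result from these papers.

\subsection{Organization}

Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}. The two propositions are proved in Section~\ref{sec:applications}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

After a short overview, we prove the easy direction in Section~\ref{sec:sufficiency} and the harder one in Section~\ref{sec:necessity}.

\subsection{Overview of the proof}

\paragraph{Symmetry implies testability.}
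The tester estimates the number of ones of $f$ in each part. If these counts nearly match those of some $g \in \calP$, then a few changes turn $f$ into a rearrangement of $g$ within the parts, and every such rearrangement is close to $\calP$.

\paragraph{Testability implies symmetry.}
We keep a list of reference functions and try to tell $\calP$ from the complement of $\calP_\epsilon$ using only the distances to the functions on the list. Whenever some $f \in \calP$ and $g \notin \calP_\epsilon$ have the same distances, we add both to the list. The difference between the sample distributions of $f$ and $g$ is then orthogonal to all the earlier differences. The tester correlates with every one of these differences, so the process must soon stop. The Venn diagram of the final list is the desired partition.

\subsection{Proof that symmetry implies testability}\label{sec:sufficiency}

\begin{lemma}\label{lem:if}
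If $\calP \subseteq \calP' \subseteq \calP_\epsilon$ and $\calP'$ is $k$-part symmetric, then $\calP$ has a $2\epsilon$-tester with $q = \lceil 12k/\epsilon^2 \rceil$ samples.
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_k$ be the parts, and define $c(f) \in \mathbb{R}^k$ by $c_i(f) := \Pr_x[x \in X_i \text{ and } f(x)=1]$. Let $\hat c_i$ be the fraction of the $q$ samples that lie in $X_i$ and have label $1$. The tester accepts if and only if $\|\hat c - c(g)\|_1 \le \epsilon/2$ for some $g \in \calP$.

On input $f$, the estimate $\hat c_i$ has mean $c_i(f)$ and variance at most $c_i(f)/q$. Hence
\[
\E \|\hat c - c(f)\|_1^2 \;\le\; k \sum_{i=1}^k \Var[\hat c_i] \;\le\; \frac kq \;\le\; \frac{\epsilon^2}{12}.
\]
By Markov's inequality, $\|\hat c - c(f)\|_1 \le \epsilon/2$ with probability at least $2/3$. We check that the tester is correct whenever this holds.

If $f \in \calP$, the choice $g = f$ makes it accept. Conversely, if it accepts, then $\|c(f)-c(g)\|_1 \le \epsilon$ for some $g \in \calP$. By flipping $|c_i(f)-c_i(g)| \cdot |\calX|$ values of $f$ in each $X_i$, we get a function $f'$ with $\dist(f,f') \le \epsilon$ that has as many ones as $g$ in every part. So $f'$ is a rearrangement of $g$ within the parts. It follows that $f' \in \calP' \subseteq \calP_\epsilon$, and therefore $f \in \calP_{2\epsilon}$.
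\end{proof}

\subsection{Proof that testability implies symmetry}\label{sec:necessity}

\begin{lemma}\label{lem:only-if}
If $\calP$ has an $s$-sample $\epsilon$-tester, then $\calP \subseteq \calP' \subseteq \calP_\epsilon$ for some $2^{36 \cdot 2^s}$-part symmetric property $\calP'$.
\end{lemma}

\begin{proof}
Give the real-valued functions on $\calX^s \times \bit^s$ the inner product
\[
\ip{a}{b} := \E_{\bx \in \calX^s} \sum_{\by \in \bit^s} a(\bx,\by)\, b(\bx,\by).
\]
Let $T(\bx,\by) \in [0,1]$ be the probability that the tester accepts the points $\bx$ with labels $\by$. For $f : \calX \to \bit$, let $u_f(\bx,\by)$ be $1$ if $\by = (f(x_1),\ldots,f(x_s))$ and $0$ otherwise. Then
\begin{equation}\label{eq:basic}
\|T\|^2 \le 2^s, \qquad
\ip{T}{u_f} = \Pr[\text{the tester accepts } f], \qquad
\ip{u_f}{u_h} = (1-\dist(f,h))^s .
\end{equation}
The last identity holds because both sides equal the probability that $f$ and $h$ agree on $s$ independent points.

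Call a sequence of pairs $(f_1,g_1),\ldots,(f_m,g_m)$ \emph{admissible} if for every $j$ we have $f_j \in \calP$, $g_j \notin \calP_\epsilon$, and
\begin{equation}\label{eq:admissible}
\dist(f_j,h) = \dist(g_j,h) \qquad \text{for all } h \in \{f_1,g_1,\ldots,f_{j-1},g_{j-1}\}.
\end{equation}
Given such a sequence, put $w_j := u_{f_j} - u_{g_j}$. By~\eqref{eq:basic}, we have $\ip{T}{w_j} \ge \frac23-\frac13 = \frac13$ and $\|w_j\|^2 \le 2$. For $i<j$, \eqref{eq:basic} and~\eqref{eq:admissible} show that $w_j$ is orthogonal to both $u_{f_i}$ and $u_{g_i}$, and hence to $w_i$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:cs}
\frac{m^2}{9} \;\le\; \ip{T}{w_1+\cdots+w_m}^2 \;\le\; \|T\|^2 \, \|w_1+\cdots+w_m\|^2 \;\le\; 2^s \cdot 2m,
\end{equation}
so $m \le 18 \cdot 2^s$.

Take a longest admissible sequence (possibly the empty one), and let $\calH$ be the set of at most $36 \cdot 2^s$ functions in it. Define
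\[
\calP' := \bigl\{ g \in \bit^\calX : \text{some } f \in \calP \text{ has } \dist(f,h) = \dist(g,h) \text{ for all } h \in \calH \bigr\}.
\]
Clearly $\calP \subseteq \calP'$. Also $\calP' \subseteq \calP_\epsilon$, since a function $g \in \calP' \setminus \calP_\epsilon$ and its witness $f$ would extend the sequence.

Finally, split $\calX$ into $2^{|\calH|}$ parts according to the value of $(h(x))_{h \in \calH}$. If $\pi$ maps each part to itself, then every $h \in \calH$ satisfies $\pi h = h$, and so $\dist(\pi g,h) = \dist(\pi g,\pi h) = \dist(g,h)$ for all $g$. Thus $g \in \calP'$ implies $\pi g \in \calP'$.
\end{proof}

The bounds in the two lemmas do not depend on $\calX$. Lemma~\ref{lem:if}, applied with $\epsilon/2$ in place of $\epsilon$, gives the ``if'' direction of Theorem~\ref{thm:main}, and Lemma~\ref{lem:only-if} gives the ``only if'' direction. This completes the proof.

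\section{Applications}\label{sec:applications}

\subsection{Non-uniform distributions}\label{sec:weighted}

In this subsection all random points are drawn from $\mu$. This applies to the definitions of $\dist$, $\calP_\epsilon$, the vector $c(f)$, and the inner product. In particular, $c_i(f) = \mu(f^{-1}(1) \cap X_i)$. The facts in~\eqref{eq:basic} remain true. The inner product may now be only positive semidefinite, which is enough for the Cauchy--Schwarz inequality.

\begin{weightedprop}[Restated]
A property $\calP$ is constant-sample testable under $\mu$ if and only if for every $\epsilon>0$ there are constants $k$ and $\delta>0$ and a partition $X_1,\ldots,X_k$ of $\calX$ such that $\|c(f)-c(g)\|_1 > \delta$ for all $f \in \calP$ and $g \notin \calP_\epsilon$.
\end{weightedprop}

\begin{proof}
Given such a partition, compute $\hat c$ from $\lceil 12k/\delta^2 \rceil$ samples, and accept if and only if $\|\hat c - c(f)\|_1 \le \delta/2$ for some $f \in \calP$. On input $g$, the variance bound in Lemma~\ref{lem:if} shows that $\|\hat c - c(g)\|_1 \le \delta/2$ with probability at least $2/3$. In that event the tester accepts if $g \in \calP$, and by the triangle inequality it rejects if $g \notin \calP_\epsilon$.

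Conversely, given an $s$-sample $\epsilon$-tester, let $\delta := 1/(36 s 2^s)$. Follow the proof of Lemma~\ref{lem:only-if}, with~\eqref{eq:admissible} relaxed to $|\dist(f_j,h) - \dist(g_j,h)| \le \delta$. The map $t \mapsto t^s$ is $s$-Lipschitz on $[0,1]$, so $|\ip{w_i}{w_j}| \le 2s\delta$ for $i \ne j$. In place of~\eqref{eq:cs} we get
\[
\frac{m^2}{9} \;\le\; 2^s\,(2m + 2s\delta m^2) \;=\; 2^{s+1} m + \frac{m^2}{18},
\]
so $m \le 36 \cdot 2^s$. As before, a longest sequence gives a set $\calH$ and a partition into at most $2^{72 \cdot 2^s}$ parts, on each of which every $h \in \calH$ is constant.

Let $f \in \calP$ and $g \notin \calP_\epsilon$. Since $(f,g)$ does not extend the sequence, some $h \in \calH$ has $|\dist(f,h)-\dist(g,h)| > \delta$. On the other hand,
\[
\dist(f,h)-\dist(g,h) = \sum_i \pm\bigl(c_i(f)-c_i(g)\bigr),
\]
with a plus sign when $h=0$ on $X_i$ and a minus sign otherwise. Hence $\|c(f)-c(g)\|_1 > \delta$.
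\end{proof}

\subsection{The number of parts}

Below, logarithms are in base $2$, $H$ is Shannon entropy, and $H_2$ is the binary entropy function. We use the subadditivity of entropy and two standard estimates (see, e.g.,~\cite{CT06}): for integers $a \ge 1$ and $0 \le b \le a$,
\[
\binom{a}{b} \ge \frac{2^{a H_2(b/a)}}{a+1}
\qquad\text{and}\qquad
\sum_{t \le a/4} \binom{a}{t} \le 2^{a H_2(1/4)} \le 2^{0.82a}.
\]

\begin{tightprop}[Restated]
The set $\calP$ of the $n$ dictators on $\bit^n$ has a $\frac14$-tester with $\lceil 4\ln(3n) \rceil$ samples. For large $n$, every $k$-part symmetric $\calP'$ with $\calP \subseteq \calP' \subseteq \calP_{1/4}$ has $k > 2^{n/6}$.
\end{tightprop}

\begin{proof}
The tester accepts if and only if some dictator is consistent with all $s = \lceil 4\ln(3n) \rceil$ samples. It always accepts a dictator, and it accepts a function outside $\calP_{1/4}$ with probability at most $n(3/4)^s \le 1/3$.

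Now suppose that $\calP'$ is symmetric with respect to nonempty parts $X_1,\ldots,X_k$, where $k \le 2^{n/6}$. Let $N := 2^n$, let $x$ be uniform in $\bit^n$, and let $z$ be the index of the part that contains $x$. Then
\[
\sum_{i=1}^n H(x_i \mid z) \;\ge\; H(x \mid z) \;\ge\; n - \log k \;\ge\; \frac{5n}{6},
\]
so $H(x_i \mid z) \ge 5/6$ for some $i$. Let $a_j := |X_j|$, and let $b_j$ be the number of ones of the $i$th dictator in $X_j$. Note that $\sum_j a_j H_2(b_j/a_j) = N \cdot H(x_i \mid z)$. Every rearrangement of this dictator within the parts lies in $\calP' \subseteq \calP_{1/4}$. Counting these rearrangements gives
\[
\frac{2^{5N/6}}{(N+1)^k} \;\le\; \prod_{j=1}^k \binom{a_j}{b_j} \;\le\; |\calP_{1/4}| \;\le\; n \, 2^{0.82N}.
\]
This is impossible for large $n$, because $5/6 > 0.82$ and $k \log(N+1) + \log n = o(N)$.
\end{proof}

\end{document}
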